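\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{A $T^2\ell$ electron-phonon dephasing rate from the microstructure of a disordered metal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak-localization measurements on several three-dimensional alloys give an electron-phonon
scattering rate $1/\tau_{ep}\propto T^2\ell$, where $\ell$ is the elastic mean free path, with a
coefficient that depends on sample preparation. This law has been regarded as incompatible with
the orthodox dirty-limit rate $T^4\ell$. We derive it from that rate. For a metal containing fine,
poorly conducting inclusions with a short dephasing length, we prove within the diffusion theory
that the magnetoresistance has the same shape and amplitude as in a uniform metal. Over an
explicit temperature window, however, the fitted rate is $A_{ep}T^2$, with $A_{ep}$ proportional
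to $\ell$ and to the interface area per unit volume. We give error bounds for all convex
inclusions and show that the effective exponent stays above 2. We also prove that no periodic
microstructure can raise the rate defined by the dephasing length above the mean local rate. For
the published Pd$_{60}$Ag$_{40}$ data, this bound requires a mean rate about 10 to 60 times the
free-electron value. The form of the law is thus derived, while its magnitude in those films
remains unexplained.
\end{abstract}
\maketitle

\section{Introduction}

The electron-phonon ($e$-ph) scattering time $\tau_{ep}$ limits phase coherence in
three-dimensional metals and sets the speed of hot-electron detectors \cite{Lin02}. Its behavior
in the dirty limit $q_T\ell\ll1$, where $q_T$ is the thermal phonon wave number and $\ell$ the
elastic mean free path, has long been disputed. The orthodox theory, in which the impurities move
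with the lattice, gives $1/\tau_{ep}\propto T^4\ell$ \cite{Schmid,Reizer86}. Static scatterers
give $T^2/\ell$ \cite{Sergeev00}. Weak-localization experiments on AuPd \cite{Zhong98}, PdAg
\cite{Zhong02}, and VAl \cite{Meikap04} found instead $T^2\ell$. In PdAg, Zhong, Lin, and Kao
\cite{Zhong02} also found that the coefficient depends on the deposition method at fixed
resistivity. They concluded that the microstructure matters, and that existing theory cannot
produce the observed law even qualitatively. We know of no later derivation of this law for
three-dimensional electrons and phonons. A recent survey \cite{Beliayev26} still takes $T^4\ell$
and $T^2/\ell$ as the bulk dirty-limit benchmarks.

In this work, we keep the orthodox law at every point of the sample and calculate what a
weak-localization experiment measures when the sample is not uniform. For a class of two-phase
microstructures we obtain the $T^2\ell$ law, together with its coefficient, its temperature range,
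and bounds on the corrections. We then derive an inequality that limits what any periodic
microstructure can do, and apply it to the data of Ref.~\cite{Zhong02}.

\section{Theoretical method}

We describe the metal by a local diffusion constant $D(\bm r)\propto\ell$, a density of states
$\nu(\bm r)$, and a conductivity $\sigma=e^2\nu D$. The local dephasing rate is the orthodox one,
\begin{equation}
\gamma=D\kappa^2,\qquad \kappa^2=w(\bm r)\,T^4 ,
\label{local}
\end{equation}
where $w$ does not depend on $\ell$. For free electrons, the dominant transverse phonons give
\cite{Schmid,Reizer86,Sergeev00}
\begin{equation}
w_{\rm fe}=\frac{\pi^2}{20}\,\frac{k_F^2k_B^4}{\hbar^3\rho_m v_t^5},
\label{wfe}
\end{equation}
with $\rho_m$ the mass density and $v_t$ the transverse sound velocity. Equation (\ref{wfe}) is
used only for estimates. The microstructure is periodic, and $\langle\cdots\rangle$ denotes a cell
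average.

We assume strong spin-orbit scattering, as in PdAg, so that only the singlet Cooperon $G_B$
contributes. It obeys
\begin{equation}
\left[-\nabla_A\cdot\sigma\nabla_A+\sigma\kappa^2\right]G_B(\bm r,\bm r')=\delta(\bm r-\bm r').
\label{coop}
\end{equation}
Here $\nabla_A=\nabla-i\bm A$, $\bm A=\frac12 b\,\hat{\bm z}\times(\bm r-\bm r')$, and
$b=2eB/\hbar$. The field changes the local conductivity by $-(e^2/\pi\hbar)\sigma K$, where
\begin{equation}
K(\bm r')=\lim_{\bm r\to\bm r'}\left[G_0(\bm r,\bm r')-G_B(\bm r,\bm r')\right].
\end{equation}
The macroscopic conductivity $\sigma_*$ is the minimum of $\langle\sigma|\bm E|^2\rangle$ over
periodic gradient fields with $\langle\bm E\rangle=\hat{\bm x}$. Its first-order variation is
therefore
\begin{equation}
\Delta\sigma(B)=-\frac{e^2}{\pi\hbar}\left\langle\sigma|\bm E|^2K\right\rangle ,
\label{mc}
\end{equation}
where $\bm E$ is the minimizing field. The same weighting is known for networks of wires
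\cite{Texier04}. Equations (\ref{local}) and (\ref{coop})--(\ref{mc}) define the model.

In a uniform metal with $\kappa=k$, Eq.~(\ref{mc}) gives the standard result \cite{Kawabata}
$\Delta\sigma=-(e^2/\pi\hbar)F(b,k)$, with
\begin{equation}
F(b,k)=\int_0^\infty\frac{ds\,e^{-k^2s}}{(4\pi s)^{3/2}}\left(1-\frac{bs}{\sinh bs}\right).
\label{F}
\end{equation}
An experiment fits $k$ and converts it to a rate by the Einstein relation. We call the outcome the
fitted rate,
\begin{equation}
\Gamma=D_*k^2,\qquad D_*=\frac{\sigma_*}{e^2\langle\nu\rangle}.
\label{fit}
\end{equation}
The quantity reported as $1/\tau_{ep}$ is the temperature-dependent part of $\Gamma$.

Our two-phase metal consists of a matrix (subscript 0) and inclusions (subscript 1) of volume
fraction $f$. Each cubic cell of side $a$ contains finitely many smooth convex inclusions
$\Omega_j$, which touch neither one another nor the cell faces. The arrangement has cubic
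symmetry, so that $\sigma_*$ is isotropic. We write $\Sigma$ for the interface area per unit
volume and $R$ for the smallest inradius of the inclusions.

We study this metal in the limit
\begin{equation}
a\to0\ \text{ at fixed }\ D_1/a^2,\ D_0,\ \nu_i,\ \gamma_i,\ B ,
\label{limit}
\end{equation}
with the geometry scaled along with $a$. This is a statement about ratios. The cell is small
compared with $1/k$, but the time needed to diffuse across an inclusion is not small compared with
the dephasing time inside it. The same scaling defines the double-porosity model of flow in
fractured rock \cite{Arbogast90,Allaire92}.

\section{Results and Discussion}

We begin with the shape of the magnetoresistance. {\em In the limit (\ref{limit}),
$\Delta\sigma(B)$ tends to the uniform-metal expression $-(e^2/\pi\hbar)F(b,k)$, with no change of
amplitude. The fitted rate is $\Gamma=\Gamma_0+\Gamma_1$, where}
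\begin{equation}
\Gamma_0=\frac{(1-f)\nu_0\gamma_0}{\langle\nu\rangle},\qquad
\Gamma_1=\frac{\nu_1D_1}{\langle\nu\rangle a^3}\sum_jN_j .
\label{rate}
\end{equation}
For each inclusion $\Omega$, the quantity $N$ is defined by
\begin{equation}
N=\kappa_1^2\int_\Omega u,\qquad \nabla^2u=\kappa_1^2u,\qquad u|_{\partial\Omega}=1 .
\label{N}
\end{equation}
The convergence is uniform on compact ranges of $B$ and of $T>0$. The proof is given in the
Appendix. It follows that a good one-parameter fit, even one with the universal amplitude, does
not show that a sample is uniform. Equation (\ref{rate}) holds for any positive $\gamma_0$ and
$\gamma_1$. A temperature-independent rate in the matrix simply adds a constant to $\Gamma$.

The temperature dependence is governed by $N$. Let $p_1=d\ln N/d\ln T$, and write $\kappa$ for
$\kappa_1$. {\em For every convex inclusion of area $S$ and inradius $R$, and at every
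temperature,}
\begin{gather}
\kappa S\left(1-\frac{2}{\kappa R}\right)\le N\le\kappa S ,\label{Nb}\\
2<p_1<4,\qquad p_1\le2+\frac{16}{\kappa R}.\label{pb}
\end{gather}
Estimates of this type are classical for reaction-diffusion equations \cite{Aris57,Sperb81}. We
give a short proof because we need the constants.

By Green's formula, $N=\int_\Omega(|\nabla u|^2+\kappa^2u^2)$, and $u$ minimizes this integral
among functions equal to 1 on $\partial\Omega$. Let $d(\bm r)$ be the distance to $\partial\Omega$
and put $v=e^{-\kappa d}$. If $z$ is the distance to any supporting plane of $\Omega$, then
$e^{-\kappa z}$ solves the equation for $u$ and is at most 1 on $\partial\Omega$. The maximum
principle then gives
\begin{equation}
v\le u\le1 .
\label{vu}
\end{equation}
For $t<R$, the set $\{d\ge t\}$ is convex and lies in $\Omega$. It contains the copy of $\Omega$
shrunk by the factor $1-t/R$ about the center of the inscribed ball. Surface area increases under
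inclusion of convex bodies, so the area $S(t)$ of the surface $d=t$ satisfies
$S(1-2t/R)\le S(t)\le S$. This remains true for $t>R$, where $S(t)=0$. Integrating over these
surfaces, and setting $\epsilon=2/\kappa R$, we find
\begin{equation}
\kappa^2\!\int_\Omega v\ge\kappa S(1-\epsilon),\qquad
\kappa^2\!\int_\Omega v^2\le\frac{\kappa S}{2}.
\label{vint}
\end{equation}
The first inequality and $u\ge v$ give the lower bound in Eq.~(\ref{Nb}). The second gives the
upper bound when $v$ is used as a trial function, because $|\nabla v|=\kappa v$.

Since $u$ is a minimizer, $dN/d\kappa^2=\int_\Omega u^2$. With $\kappa^2\propto T^4$, this gives
\begin{equation}
p_1=\frac{4\kappa^2\int_\Omega u^2}{\int_\Omega(|\nabla u|^2+\kappa^2u^2)}<4 .
\label{p1}
\end{equation}
Now fix a vector $\bm s$ and compare $u(\bm r+\bm s)$ with $e^{\kappa|\bm s|}u(\bm r)$ on the
region where both are defined. On the boundary of that region $d(\bm r)\le|\bm s|$, so
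Eq.~(\ref{vu}) gives $e^{\kappa|\bm s|}u(\bm r)\ge1\ge u(\bm r+\bm s)$. By the maximum principle,
$e^{\kappa|\bm s|}u(\bm r)\ge u(\bm r+\bm s)$ throughout the region. Letting $\bm s\to0$ yields
$|\nabla u|\le\kappa u$. The inequality is strict near the interior minimum of $u$, and hence
$p_1>2$. Finally, Eq.~(\ref{vu}) implies $u^2\le v^2+2(u-v)$. For $\epsilon\le3/4$,
Eqs.~(\ref{vint}) and (\ref{Nb}) then give
\[
\kappa^2\!\int_\Omega u^2\le2N-\left(\tfrac32-2\epsilon\right)\kappa S
\le\left(\tfrac12+2\epsilon\right)N .
\]
Thus $p_1\le2+8\epsilon$. For larger $\epsilon$ this already follows from $p_1<4$. This completes
the proof of Eqs.~(\ref{Nb}) and (\ref{pb}).

We now insert $\kappa_1=\sqrt{w_1}\,T^2$ in Eq.~(\ref{Nb}) and sum over the inclusions. Define
\begin{gather}
A_{ep}=D_*\,\frac{\sigma_1}{\sigma_*}\,\Sigma\sqrt{w_1},\label{A}\\
T_1^2=\frac{1}{R\sqrt{w_1}},\qquad
T_2^2=\frac{\sigma_1\Sigma\sqrt{w_1}}{(1-f)\sigma_0w_0}.
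\end{gather}
All three stay finite in the limit (\ref{limit}). Equation (\ref{rate}) gives
$\Gamma_0=A_{ep}T^4/T_2^2$ and $A_{ep}(T^2-2T_1^2)\le\Gamma_1\le A_{ep}T^2$. We arrive at our main
result,
\begin{equation}
-2\left(\frac{T_1}{T}\right)^{2}\le\frac{\Gamma}{A_{ep}T^2}-1\le\left(\frac{T}{T_2}\right)^{2}.
\label{main}
\end{equation}
{\em The fitted rate is $A_{ep}T^2$ for $T_1\ll T\ll T_2$, although the local rate is proportional
to $T^4$ everywhere.} The parameter $w_0$ enters only $T_2$, so within the model the window can be
made as wide as desired. The effective exponent $p=d\ln\Gamma/d\ln T$ is a weighted mean of 4 and
the values of $p_1$. It therefore satisfies $2<p<4$ at all temperatures.

For identical spheres, $u=R\sinh(\kappa_1r)/[r\sinh(\kappa_1R)]$, and the whole crossover is given
by
\begin{equation}
\Gamma_1=A_{ep}\left[T^2\coth\left(T^2/T_1^2\right)-T_1^2\right].
\label{sphere}
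\end{equation}
The mean logarithmic slope of this function between 4 and 20 K is 2.17 for $T_1=2$ K and 2.42 for
$T_1=3$ K. Exponents slightly above 2 are therefore natural in the model. Eight of the nine
exponents in Ref.~\cite{Zhong02} lie between 2.2 and 2.4, and the ninth is $1.9\pm0.2$
(Table~\ref{t1}).

The dependence on disorder follows from an exact scaling property, which holds for any
microstructure. Multiply $\ell$ everywhere by a factor $c$ at fixed geometry. Then
$\sigma\to c\sigma$, while $\kappa$ and $\bm E$ do not change. Equation (\ref{coop}) gives
$K\to K/c$, so $\Delta\sigma(B)$ and the fitted $k$ are unchanged. By Eq.~(\ref{fit}),
$\Gamma\to c\Gamma$. Along such a series of samples $T_1$ and $T_2$ are fixed, and
Eq.~(\ref{main}) becomes
\begin{equation}
1/\tau_{ep}\propto T^2\ell .
\end{equation}
The slope of $A_{ep}$ against $D_*$ is $(\sigma_1/\sigma_*)\Sigma\sqrt{w_1}$, which is a property
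of the microstructure. For example, halving every length in the structure leaves the resistivity,
the volume fractions, and all local rates unchanged, but doubles $A_{ep}$. The model thus has all
three features reported in Ref.~\cite{Zhong02}: an exponent close to 2, a coefficient linear in
$\ell$, and different coefficients at equal resistivity.

The physical reason is simple. An electron that enters an inclusion deeper than
$1/\kappa_1\propto T^{-2}$ is unlikely to return with its phase intact. Only a skin of that
thickness contributes, and $\Gamma_1\propto\Sigma\sqrt{D_1\gamma_1}$. A local law $T^n\ell^m$ is
then observed as $T^{n/2}\ell^{(m+1)/2}$. The orthodox law is the only power law that this rule
sends to $T^2\ell$. Two predictions distinguish the mechanism from a local $T^2$ process. First,
$p$ returns to 4 as $T\to0$, where $u\to1$. Second, when the structure is coarsened at fixed
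composition, $A_{ep}$ and $T_1^2$ both fall as $1/R$.

\begin{table}
\caption{\label{t1} Lower bounds on the mean local rate $\bar\gamma$ at 4 K. The values of $D_*$
(cm$^2$/s), $A_{ep}$ ($10^8$ s$^{-1}$ K$^{-p}$), and $p$ are from Ref.~\cite{Zhong02}, where the
data were fitted to $A_{ep}T^p$. $\Gamma$ ($10^9$ s$^{-1}$) is that fit evaluated at 4 K, and
$Q=\Gamma/(D_*w_{\rm fe}T^4)$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Sample & Sputtering & $D_*$ & $A_{ep}$ & $p$ & $\Gamma$ & $Q$\\ \hline
PdAg11 & DC & 0.36 & 1.5 & 2.3 & 3.6 & 51\\
PdAg15 & DC & 0.43 & 2.4 & 1.9 & 3.3 & 39\\
PdAg08 & DC & 0.45 & 2.0 & 2.4 & 5.6 & 62\\
PdAg12 & DC & 0.55 & 2.8 & 2.2 & 5.9 & 54\\
PdAg18 & RF & 0.56 & 0.40 & 2.4 & 1.1 & 10\\
PdAg17 & RF & 0.99 & 2.2 & 2.2 & 4.6 & 23\\
PdAg19 & RF & 1.0 & 2.9 & 2.3 & 7.0 & 35\\
PdAg14 & RF & 1.1 & 2.5 & 2.2 & 5.3 & 24\\
PdAg16 & RF & 1.3 & 3.6 & 2.2 & 7.6 & 29
\end{tabular}
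\end{ruledtabular}
\end{table}

The exponents alone therefore cannot refute the orthodox theory unless the sample is known to be
uniform. The magnitude of the rate gives a test that does not need this assumption. Consider
arbitrary periodic $\sigma(\bm r)>0$ and $\kappa(\bm r)$. Let $k_d$ be the decay constant of the
zero-field Cooperon along $x$. This means that the source-free Eq.~(\ref{coop}) has a solution
$\psi=e^{-k_dx}\chi(\bm r)$ with $\chi$ positive and periodic. {\em For every such microstructure,}
\begin{equation}
D_*k_d^2\le\bar\gamma\equiv\frac{\langle\nu\gamma\rangle}{\langle\nu\rangle}.
\label{bound}
\end{equation}
To prove this, note that $\bm\eta=-\nabla\ln\psi$ is a periodic gradient field with mean
$k_d\hat{\bm x}$. Dividing the equation for $\psi$ by $\psi$ gives
$\sigma|\bm\eta|^2-\nabla\cdot(\sigma\bm\eta)=\sigma\kappa^2$. The divergence averages to zero.
The minimum property of $\sigma_*$ then gives
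$\langle\sigma\kappa^2\rangle=\langle\sigma|\bm\eta|^2\rangle\ge\sigma_*k_d^2$, which is
Eq.~(\ref{bound}). A uniform metal attains equality.

To apply Eq.~(\ref{bound}) to experiment, we identify the fitted $k$ with $k_d$, as is appropriate
for a structure finer than the dephasing length. (For the two-phase metal, $\Gamma\le\bar\gamma$
also follows directly from $u\le1$.) Table~\ref{t1} gives the resulting bounds at 4 K, where the
temperature-dependent term is more than a quarter of the total rate in every film. For comparison
we take the representative values $k_F=1.2$ \AA$^{-1}$, $\rho_m=11.4$ g/cm$^3$, and $v_t=1.9$
km/s, for which $w_{\rm fe}=7.8\times10^9$ m$^{-2}$K$^{-4}$. The mean local rate must exceed that
of a uniform free-electron metal with the same $D_*$ by a factor of at least $Q\approx10$--60. A
strict $T^4$ law of this strength would reach $k_BT/\hbar$ by 16--22 K in eight of the films, so
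the model cannot hold up to the top of the measured range. Moreover, Ref.~\cite{Zhong02} reports
no second phase. We therefore do not claim that this mechanism is established in those films, or
that it accounts for the size of their rates.

Earlier microscopic theories alter the $e$-ph interaction itself. Static scatterers give a $T^2$
rate that grows with disorder \cite{Sergeev00}. Strong phonon damping gives a linear Eliashberg
function and hence a $T^2$ rate \cite{Belitz95}. Its coefficient, however, involves phonons up to
the Debye wave number, for which the dirty-limit factor $\ell$ does not apply. Stepanov and
Skvortsov \cite{Stepanov23} treated vibrating grain boundaries and found the clean-limit exponent,
with a coefficient that grows as the boundaries become more opaque. Explanations based on film and
substrate phonons \cite{Beliayev26} do not apply to bulk samples.

The ideas closest to ours come from other problems. That inhomogeneity can distort a fitted
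dephasing time is known in two dimensions, from percolating films \cite{Palevski86} and from the
simulations of Germanenko, Minkov, and Rut \cite{Germanenko01}. Those simulations found an
apparent saturation, with a temperature-dependent amplitude as the sign of inhomogeneity. That
sign is absent here. The square-root law for diffusion with absorption is due to Thiele
\cite{Thiele39}, and its surface-to-volume form to Aris \cite{Aris57}, both in the theory of
catalysis. What is new here is the reduction of the magnetoresistance to Eq.~(\ref{rate}), the
resulting derivation of $T^2\ell$ from $T^4\ell$, and the use of Eq.~(\ref{bound}) to test the
orthodox theory.

Several conditions must hold for the model to describe a real sample. Equation (\ref{local})
requires $q_T\ell\ll1$ and $\hbar\gamma\ll k_BT$ in both phases. It also requires $1/q_T$ to be
small compared with $1/\kappa_1$ and with the dimensions of the structure. Both phases must be
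metallic and the interfaces transparent. Other inelastic processes must be weak, as is also
assumed in Ref.~\cite{Zhong02}. The limit (\ref{limit}) further requires $\sigma_1\ll\sigma_0$ and
$w_1\gg w_0$. A large contrast in $w$ needs only a moderate contrast in sound velocity: by
Eq.~(\ref{wfe}), a factor of 3 in $v_t$ changes $w$ by a factor of 243. These conditions limit the
width of the $T^2$ window in any real material.

\section{Conclusion}

We have shown that a three-dimensional metal obeying the orthodox $T^4\ell$ law at every point can
display a standard weak-localization magnetoresistance with a fitted rate proportional to
$T^2\ell$. The coefficient is given by Eq.~(\ref{A}) and is proportional to the interface area per
unit volume. The corrections are bounded by Eq.~(\ref{main}). The anomalous exponents and their
dependence on sample preparation can thus have a single cause within existing theory.
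Inhomogeneity cannot, however, raise the rate above its local average. The part of the
Pd$_{60}$Ag$_{40}$ anomaly that survives this analysis is the magnitude of the coupling.

\appendix*
\section{Proof of the limiting magnetoresistance}

Homogenization theory \cite{Arbogast90,Allaire92} treats square-integrable sources. Equation
(\ref{mc}) involves the Green function at coinciding points, so we need additional estimates near
the source.

Set $\sigma_0=1$ and fix a unit of length. In the limit (\ref{limit}), $\sigma_1\propto a^2$,
while $V=\sigma\kappa^2=e^2\nu\gamma$ takes fixed values $V_0$ and $V_1$. For small $a$ we have
$\sigma\le1$ and $\kappa\ge\kappa_0$. Put the source at the origin, off the interfaces. Write
$g=G_0(\cdot,0)$, $h=G_B(\cdot,0)$, $\bm j_g=\sigma\nabla g$, and $\bm j_h=\sigma\nabla_Ah$. Let
$M$ be the matrix and ${\cal B}_\rho$ the ball $r<\rho$. Constants $C$ depend neither on $a$ nor
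on the position of the source.

We use two standard facts. The first is the diamagnetic inequality $|h|\le g$. The second concerns
the harmonic extension $P\phi$ of a function $\phi$ from $M$ into the inclusions. In each cell $Y$,
\begin{align}
\|\nabla P\phi\|_{L^q(Y)}&\le C\|\nabla\phi\|_{L^q(M\cap Y)},\quad q=2,\ \tfrac65,\label{ext}\\
\|P\phi\|_{L^2(Y)}&\le C\|\phi\|_{L^2(M\cap Y)}\nonumber\\
&\quad+C\|\nabla\phi\|_{L^{6/5}(M\cap Y)}.\label{ext2}
\end{align}
Equation (\ref{ext}) follows from the trace and Poincar\'e inequalities and the $W^{1,q}$ estimate
for the Dirichlet problem in a smooth domain. Equation (\ref{ext2}) then follows from the
Sobolev-Poincar\'e inequality. Both are invariant under rescaling of the cell. Equation
(\ref{ext}) also gives $\|\phi\|_{L^6(M)}\le C\|\nabla\phi\|_{L^2(M)}$ for decaying $\phi$.

{\em Step 1: an integral formula.} Let $\bm X=g\,\bm j_h-h\,\bm j_g$. Away from the origin,
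Eq.~(\ref{coop}) gives $\nabla\cdot\bm X=i\bm A\cdot\bm X$. Both $g$ and $h$ have the singularity
$1/4\pi\sigma r$, so the outward flux of $\bm X$ through a small sphere tends to $-K$. Hence
\begin{equation}
K=i\int\bm A\cdot(g\,\bm j_h-h\,\bm j_g)\,d^3r .
\label{Kint}
\end{equation}

{\em Step 2: a bound near the source.} We estimate $m(\rho)=\int_{{\cal B}_\rho}\sigma g^2$ by the
truncation method of Ref.~\cite{Gruter82}. Testing the equation for $g$ with $\min(g,t)$ gives
$\int_{g<t}\sigma|\nabla g|^2\le t$. Denoting volume by $|\cdot|$, we obtain
\begin{align*}
|\{g>t\}\cap M|&\le Ct^{-3},\\
|\{|\nabla g|>t\}\cap M|&\le Ct^{-3/2},\\
|\{g>t\}|&\le C(\sigma_1t)^{-3}.
\end{align*}
The first and third lines are the Sobolev inequalities on $M$ and on the whole space, applied to
$\min(g,t)$. The second follows by treating $g>\sqrt t$ and $g\le\sqrt t$ separately. Integration
over $t$ gives
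\begin{gather}
\|g\|^2_{L^2(M\cap{\cal B}_\rho)}+\|\nabla g\|^2_{L^{6/5}(M\cap{\cal B}_\rho)}\le C\rho,
\label{gM}\\
\|g\|^2_{L^2({\cal B}_\rho)}\le C\rho/\sigma_1^2 .\label{gall}
\end{gather}
In an inclusion that does not contain the source, $g$ is subharmonic, so $0\le g\le Pg$. We square
Eq.~(\ref{ext2}), sum over the cells meeting ${\cal B}_\rho$, and use Eq.~(\ref{gM}). This shows
that such inclusions contribute at most $C(\rho+a)$ to $\int_{{\cal B}_\rho}g^2$. Together with
Eq.~(\ref{gall}), their contribution to $m(\rho)$ is at most
\[
C\min\{\sigma_1(\rho+a),\,\rho/\sigma_1\}\le C\sqrt{\rho(\rho+a)} .
\]
For an inclusion that contains the source we use Eq.~(\ref{gall}) alone. Thus, for $\rho\le4$,
\begin{equation}
m(\rho)\le
\begin{cases}
C\sqrt\rho, & 0\in M,\\
C\sqrt\rho+C\min(\rho,a)/\sigma_1, & 0\notin M.
\end{cases}
\label{m}
\end{equation}

{\em Step 3: small and large distances.} For a real, bounded Lipschitz function $\zeta$ vanishing
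near the origin, testing Eq.~(\ref{coop}) with $\zeta^2\bar h$ gives
\begin{equation}
\int\left(\sigma|\nabla_A(\zeta h)|^2+V\zeta^2|h|^2\right)=\int\sigma|\nabla\zeta|^2|h|^2 .
\label{cacc}
\end{equation}
This identity and its consequences hold also for $g$, with $\bm A=0$.

First take $\zeta=1$ on the shell $\rho<r<2\rho$ and $\zeta=0$ outside $\rho/2<r<4\rho$. Then
\begin{equation}
\int_{\rho<r<2\rho}\sigma|\nabla_Ah|^2\le C\,m(4\rho)/\rho^2 .
\label{shell}
\end{equation}
Since $|\bm A|\le C\rho$ on the shell, the Schwarz inequality shows that the shell contributes at
most $Cm(4\rho)$ to Eq.~(\ref{Kint}).

Next take $\zeta=e^{\kappa_0\min(r,n)/2}$ for $r>1$ and $\zeta=0$ for $r<1/2$. For $r>1$ we have
$\sigma|\nabla\zeta|^2\le V\zeta^2/4$, so that part of the right side of Eq.~(\ref{cacc}) can be
absorbed on the left. Letting $n\to\infty$,
\begin{equation}
\int_{r>1}e^{\kappa_0r}\sigma\left(|\nabla_Ah|^2+|h|^2\right)\le C\,m(1).
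\label{tail}
\end{equation}

We now sum over dyadic shells and use Eq.~(\ref{m}). For a source in $M$, the regions $r<\delta$
and $r>1/\delta$ contribute $O(\sqrt\delta)$ to $K$, uniformly in $a$. For a source in an
inclusion,
\begin{equation}
\sigma_1|K|\le C\left[\sigma_1+a\ln(1/a)\right]\to0 .
\label{incl}
\end{equation}

{\em Step 4: the limit for sources in the matrix.} Take any sequence $a\to0$ with $0\in M$. On
compact sets excluding the origin, Steps 2 and 3 bound $h$ and $a\nabla h$ in $L^2$, and bound
$\nabla h$ in $L^2(M)$. We apply the Rellich theorem and two-scale compactness \cite{Allaire92},
with $\bm y$ the position in the cell in units of $a$. Along a subsequence, $Ph$ converges to some
$h_*$, strongly in $L^2$ and weakly in $H^1$. The two-scale limit $U(\bm r,\bm y)$ of $h$ is $H^1$
in $\bm y$ and equals $h_*$ in the matrix. The two-scale limit of $a\nabla h$ is $\nabla_yU$. In
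the matrix, that of $\nabla_Ah$ is $\nabla_Ah_*+\nabla_yh_1$ for some periodic $h_1$.

Test Eq.~(\ref{coop}) with $\phi(\bm r)\theta(\bm y)$, where $\theta$ is supported in an
inclusion. The limit is the equation in (\ref{N}), so $U=h_*u$ there. Next test with
$a\phi(\bm r)\theta(\bm y)$ for arbitrary periodic $\theta$. The $L^2$ norm of $\bm j_h$ in the
inclusions is $O(\sqrt{\sigma_1})$, so $h_1$ solves the conduction problem with insulating
inclusions and mean gradient $\nabla_Ah_*$. By Eq.~(\ref{ext}), the effective conductivity of that
problem differs from $\sigma_*$ by $O(\sigma_1)$, and we use the same symbol for it. We obtain the
weak limits
\begin{gather}
\bm j_h\rightharpoonup\sigma_*\nabla_Ah_*,\qquad Vh\rightharpoonup V_*h_*,\nonumber\\
V_*=(1-f)V_0+\frac{V_1}{a^3}\sum_j\int_{\Omega_j}u .
\label{Vstar}
\end{gather}

No weight is lost at the origin. Indeed, Eqs.~(\ref{shell}) and (\ref{m}) give
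$\int_{{\cal B}_\delta}|\bm j_h|\le C\delta^{3/4}$, and $h$ is bounded in $L^2({\cal B}_1)$ by
Step 2. Therefore
\[
(-\sigma_*\nabla_A^2+V_*)h_*=\delta(\bm r)
\]
in the whole space. By Eq.~(\ref{tail}), $h_*$ is square integrable. It is thus the unique Green
function of a uniform metal with conductivity $\sigma_*$ and $k^2=V_*/\sigma_*$. The same argument
applies to $g$.

In the region $\delta<r<1/\delta$ of Eq.~(\ref{Kint}), we may replace the factors $g$ and $h$ by
$Pg$ and $Ph$. The error is confined to the inclusions, where the currents tend to zero in $L^2$.
Each term is then a product of a strongly and a weakly convergent factor, and so converges.
Letting $\delta\to0$ with the help of Step 3, and applying Eq.~(\ref{Kint}) to the uniform metal,
we find $K\to F(b,k)/\sigma_*$. The sequence of sources was arbitrary, so the convergence is
uniform over $M$.

{\em Step 5: the cell average.} The electric potential is harmonic in the inclusions, so
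Eq.~(\ref{ext}) bounds $\langle|\bm E|^2\rangle$. By Eq.~(\ref{incl}), the inclusions contribute
nothing to Eq.~(\ref{mc}) in the limit. The matrix part of $\langle\sigma|\bm E|^2\rangle$ tends
to $\sigma_*$. Hence $\Delta\sigma\to-(e^2/\pi\hbar)F(b,k)$. The fitted rate is
$\Gamma=V_*/(e^2\langle\nu\rangle)$, which by Eq.~(\ref{Vstar}) is Eq.~(\ref{rate}). Every step
remains valid if $T$ and $B$ vary along the sequence and converge, with a positive limit for $T$.
This gives the stated uniformity and completes the proof.

\end{document}
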